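\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{On the number of short branches and two-cardinal counting of types}
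\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Counting types, partial types, trees, covering numbers, PCF, dependent theories, NIP}

\begin{abstract}
For a complete theory $T$ and infinite cardinals $\kappa\leq\lambda$, let $f_T(\kappa,\lambda)$ be the supremum of the sizes of families of pairwise inconsistent partial types, each with at most $\kappa$ formulas, over a common set of size $\lambda$. For countable $T$, Keisler showed that the diagonal of $f_T$ is one of six functions. Adler conjectured that there are only finitely many possibilities for $f_T$ itself, and Chernikov and Jiang confirmed this under GCH. We prove the conjecture in ZFC: $f_T$ is one of eight functions, and we determine which theories have which. The new cases are those of unstable dependent theories. To settle them we bound a covering number by the number of branches of length at most $\kappa$ in trees of size $\lambda$, using PCF theory.
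\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa\leq\lambda$ are infinite cardinals and $T$ is a complete first-order theory with infinite models. By a \emph{$(\kappa,\lambda)$-family} we mean a set of pairwise inconsistent partial types in a common finite tuple of variables, each consistent and of size $\leq\kappa$, all over one set of size $\leq\lambda$. Put
\[
f_T(\kappa,\lambda)=\sup\left\{|P| : P\text{ is a }(\kappa,\lambda)\text{-family}\right\}.
\]
This function, also written $NT(\kappa,\lambda)$, goes back to Shelah's paper on simple theories \cite{Sh80}. Its diagonal counts complete types over sets of size $\kappa$, and is well understood. As usual, $\ded\kappa$ stands for the supremum of the numbers of cuts of linear orders of size $\leq\kappa$.

\begin{fact}\label{fac:keisler}
\cite{Kei76,Kei78,Sh90} If $T$ is countable, then $\kappa\mapsto f_T(\kappa,\kappa)$ is among the six functions $\kappa$, $\kappa+2^{\aleph_0}$, $\kappa^{\aleph_0}$, $\ded\kappa$, $(\ded\kappa)^{\aleph_0}$ and $2^\kappa$.
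\end{fact}

Away from the diagonal $f_T$ sees further dividing lines.

\begin{fact}
\cite{Sh80,Cas} A countable $T$ is simple if and only if $f_T(\kappa,\lambda)\leq\lambda^{\aleph_0}+2^\kappa$ for all $\kappa\leq\lambda$. It is supersimple if and only if $f_T(\kappa,\lambda)\leq\lambda+2^\kappa$ for all $\kappa\leq\lambda$.
\end{fact}

Adler conjectured that $f_T$ also detects $\mathrm{NTP}_2$, and that only finitely many functions arise as $f_T$ for countable $T$ (see \cite[Section 10]{CJ}). Chernikov and Jiang \cite{CJ} recently refuted the first conjecture. They also restricted the possibilities for $f_T$ considerably, and deduced the second conjecture under GCH. Here we prove the second conjecture in ZFC.

The answer involves a two-cardinal version of $\ded$. A \emph{$\theta$-branch} of a tree is a downward closed chain of order type $\theta$. Let
\[
\ded(\kappa,\lambda)=\sup\left\{\nu : \text{for some regular }\theta\leq\kappa,\text{ some tree of size }\leq\lambda\text{ has }\nu\text{ many }\theta\text{-branches}\right\}.
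\]
Then $\ded(\kappa,\kappa)=\ded\kappa$ (see \cite[Proposition 6.5]{CKS}), and so $\ded\kappa+\lambda^{\aleph_0}\leq\ded(\kappa,\lambda)\leq\lambda^\kappa$. Our main result, Theorem \ref{thm:main}, says that for countable $T$ the function $f_T(\kappa,\lambda)$ is one of
\[
\lambda,\quad \lambda+2^{\aleph_0},\quad \lambda^{\aleph_0},\quad \lambda+2^\kappa,\quad \lambda^{\aleph_0}+2^\kappa,\quad \ded(\kappa,\lambda),\quad \ded(\kappa,\lambda)^{\aleph_0},\quad \lambda^\kappa .
\]
The difficulty lies with unstable dependent theories in the range $\kappa<\lambda<2^\kappa$, which is empty under GCH. Dependence limits the number of types over each set of size $\kappa$, but the members of a $(\kappa,\lambda)$-family may be spread over $\lambda^\kappa$ different sets of this size.

\medskip

Section \ref{sec:branches} deals with this difficulty, and its idea is taken from the proof by Chernikov and Shelah \cite{CS} that four iterations of $\ded$ reach the exponent. Their argument rests on the following phenomenon, discovered by Shelah \cite{Sh93,Sh94}. The first singular cardinal $\sigma$ with a large pseudo-power is closed under pseudo-powers, and for this reason some tree of size $\sigma$ has many branches of length $\cf\sigma$. In \cite{CS} such trees are compared with $2^\kappa$. We compare them with a covering number, and use that their branches are short. This gives a family of at most $\ded(\kappa,\lambda)$ subsets of $\lambda$ of size $\leq\kappa$, countably many of which suffice to cover any given subset of size $\kappa$. The PCF methods in that section are all due to Shelah.

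\medskip

In Section \ref{sec:dependent} we compute $f_T$ for unstable dependent $T$. The covering theorem immediately gives $f_T(\kappa,\lambda)\leq\ded(\kappa,\lambda)^{\aleph_0}$. We show that the value is $\ded(\kappa,\lambda)^{\aleph_0}$ if $T$ has infinitely many independent orders, and $\ded(\kappa,\lambda)$ otherwise. For $\kappa=\lambda$ this dichotomy is Keisler's. We also obtain a two-cardinal form of the infinite Sauer--Shelah lemma. Section \ref{sec:list} completes the list. We claim no novelty for the other six cases, for which see \cite{Sh80,Cas,CJ}, but we include the short arguments.

\section{On the number of short branches}\label{sec:branches}

\subsection{On $\pcf$ and $\pp$}

General references for this subsection are \cite{Sh94} and \cite{AM}.

\begin{defn}
For a set $a$ of regular cardinals, $\pcf(a)$ is the set of the cofinalities $\cf(\prod a/D)$, where $D$ is an ultrafilter on $a$. Call a cardinal $\sigma$ \emph{$\kappa$-singular} if $\cf\sigma\leq\kappa<\sigma$. For such $\sigma$, $\pp_\kappa(\sigma)$ is the supremum of the cardinals $\cf(\prod a/D)$, where $a$ is a set of at most $\kappa$ regular cardinals with $\sup a=\sigma$, and $D$ is an ultrafilter on $a$ none of whose members is bounded in $\sigma$.
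\end{defn}

\begin{fact}\label{fac:pcf}
\leavevmode
\begin{enumerate}
\item (The pcf theorem, see \cite[Sections 3 and 4]{AM}.) Let $b$ be a non-empty set of regular cardinals with $|b|<\min b$. Then $\pcf(b)$ has a largest element $\rho$, which equals the cofinality of $\prod b$ under the pointwise order. The set $J=\{c\subseteq b:\pcf(c)\subseteq\rho\}$ is a proper ideal generated by at most $\rho$ sets, and $\prod b$ contains a $<_J$-increasing and $<_J$-cofinal sequence of length $\rho$.
\item \cite[II.2.3(2)]{Sh94} If $\sigma<\sigma'$ are $\kappa$-singular and $\sigma'\leq\pp_\kappa(\sigma)$, then $\pp_\kappa(\sigma')\leq\pp_\kappa(\sigma)$.
\end{enumerate}
\end{fact}

\begin{rem}\label{rem:limit}
Let $b$ be a set of at most $\kappa$ regular cardinals above $\kappa$, and let $\rho=\cf(\prod b/D)$. Then either $\rho\in b$, or $\rho\leq\pp_\kappa(\sigma)$ for some $\kappa$-singular $\sigma\leq\sup b$. To see this, take the least ordinal $\sigma$ with $b\cap\sigma\in D$. If it is a successor, then $D$ is principal. Otherwise $\sigma=\sup(b\cap\sigma)$ is $\kappa$-singular and no bounded subset of $\sigma$ is in $D$.
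\end{rem}

Fix a regular $\Omega$ much larger than $\lambda$, and let $\mathcal H=(H(\Omega),\in,<^*)$, where $<^*$ is a well-ordering. Call $N\prec\mathcal H$ \emph{good} if it is the union of a continuous increasing chain $\langle N_\xi:\xi<\kappa^+\rangle$ of elementary submodels of size $\kappa^+$, with $\kappa^+\subseteq N_0$ and $N_\xi\in N_{\xi+1}$. Every element of $H(\Omega)$ lies in a good model, and an element of a good model which has size $\leq\kappa$ is also a subset of it. We write $\Ch_N(\sigma)=\sup(N\cap\sigma)$.

The next lemma is Shelah's (see \cite[II.\S3]{Sh94} and \cite[Section 5]{AM}). We prove it in the form that we need.

\begin{lem}\label{lem:char}
Let $b$ be a non-empty set of at most $\kappa$ regular cardinals from $(\kappa^+,\lambda]$. Then the set $G(b)=\{\Ch_N\rest b: N\text{ is good and }b\in N\}$ has size at most $\max\pcf(b)$.
\end{lem}

\begin{proof}
We use induction on $\rho=\max\pcf(b)$. Take $J$ and a sequence $\langle f_\alpha:\alpha<\rho\rangle$ as in Fact \ref{fac:pcf}(1), and a $\subseteq$-cofinal $J_0\subseteq J$ of size $\leq\rho$. We take the $<^*$-least such objects, so they belong to every $N\prec\mathcal H$ with $b\in N$.

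Let $\delta<\rho$ have cofinality $\kappa^+$. For a club $C\subseteq\delta$ of order type $\kappa^+$, let $h_C\in\prod b$ be the pointwise supremum of $\{f_\alpha:\alpha\in C\}$. For each $\sigma\in b$ choose $C$ with $h_C(\sigma)$ minimal, and let $C_\delta$ be the intersection of these at most $\kappa$ clubs. Put $h_\delta=h_{C_\delta}$. Then $h_C=h_\delta$ for every club $C\subseteq C_\delta$.

Now let $N=\bigcup_\xi N_\xi$ be good with $b\in N$, and let $\delta=\Ch_N(\rho)$. A tail of the ordinals $\Ch_{N_\xi}(\rho)$ forms a club of $\delta$ of order type $\kappa^+$ contained in $N$. So there is a club $C\subseteq C_\delta\cap N$, and hence $h_\delta=h_C\leq\Ch_N\rest b$. Let
\[
d=\{\sigma\in b:h_\delta(\sigma)<\Ch_N(\sigma)\}.
\]
Since $|d|\leq\kappa$, for some $\xi$ the function $g=\Ch_{N_\xi}\rest b$ is above $h_\delta$ at every point of $d$. As $g\in N\cap\prod b$, by elementarity $g<_Jf_\alpha$ for some $\alpha\in N\cap\rho$, and increasing $\alpha$ we may take $\alpha\in C$. The set $\{\sigma\in b:f_\alpha(\sigma)\leq g(\sigma)\}$ belongs to $J\cap N$, and it contains $d$ because $f_\alpha\leq h_\delta$. Therefore $d\subseteq c$ for some $c\in J_0\cap N$.

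Thus $\Ch_N\rest b$ is determined by $\delta$, $c$ and $\Ch_N\rest c$. If $c\neq\emptyset$, then the last function lies in $G(c)$, which has size $<\rho$ by induction. This leaves at most $\rho$ possibilities.
\end{proof}

\subsection{Bounding a covering number by $\ded(\kappa,\lambda)$}

\begin{prop}\label{prop:pcf}
If $b$ is a non-empty set of at most $\kappa$ regular cardinals from $(\kappa,\lambda]$, then $\max\pcf(b)\leq\ded(\kappa,\lambda)$.
\end{prop}

\begin{proof}
Let $\mu=\ded(\kappa,\lambda)$ and suppose that the conclusion fails. As $\mu\geq\lambda$, Remark \ref{rem:limit} gives a $\kappa$-singular $\sigma_*\leq\lambda$ with $\pp_\kappa(\sigma_*)>\mu$. Take the least one. We have:
\begin{itemize}
\item[$(*)_1$] $\pp_\kappa(\sigma)<\sigma_*$ for every $\kappa$-singular $\sigma<\sigma_*$.
\end{itemize}
Otherwise $\pp_\kappa(\sigma)\geq\pp_\kappa(\sigma_*)>\mu$ by Fact \ref{fac:pcf}(2), against the choice of $\sigma_*$. By Remark \ref{rem:limit} again:
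\begin{itemize}
\item[$(*)_2$] If $c$ is a non-empty set of at most $\kappa$ regular cardinals above $\kappa$ and $\sup c<\sigma_*$, then $\max\pcf(c)<\sigma_*$.
\end{itemize}

Choose $a$ and $D$ as in the definition of $\pp_\kappa(\sigma_*)$ with $\cf(\prod a/D)>\mu$. Removing a bounded part, we may assume that $\min a>\kappa^+$. Let $\theta=\cf\sigma_*\leq\kappa$, and write $a$ as the union of an increasing sequence $\bar a=\langle a_i:i<\theta\rangle$ of non-empty sets bounded in $\sigma_*$. Let
\[
F=\{\Ch_N\rest a: N\text{ is good and }\bar a\in N\}\subseteq\prod a.
\]
If $N$ is good and contains $\bar a$ and some $g\in\prod a$, then $g\leq\Ch_N\rest a$. So $F$ is cofinal in $\prod a$, and $|F|>\mu$.

Consider the tree of all pairs $(i,f\rest a_i)$ with $i<\theta$ and $f\in F$, where $(i,g)<(j,h)$ if $i<j$ and $g\subseteq h$. A good model containing $\bar a$ contains each $a_i$. So by Lemma \ref{lem:char} and $(*)_2$ every level has size $<\sigma_*$, and the tree has size $\leq\lambda$. Different members of $F$ give different $\theta$-branches. Hence $|F|\leq\mu$, a contradiction.
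\end{proof}

\begin{defn}
$\cov(\lambda,\kappa^+,\kappa^+,\aleph_1)$ is the least size of a family $\mathcal A\subseteq[\lambda]^{\leq\kappa}$ such that every set in $[\lambda]^{\leq\kappa}$ is covered by countably many members of $\mathcal A$.
\end{defn}

The passage from products to coverings is by a standard argument with Skolem hulls; compare \cite[II.\S5]{Sh94}.

\begin{prop}\label{prop:cov}
$\cov(\lambda,\kappa^+,\kappa^+,\aleph_1)\leq\ded(\kappa,\lambda)$.
\end{prop}

\begin{proof}
Let $\mu=\ded(\kappa,\lambda)$. For $Y\subseteq\lambda+1$ of size $\leq\kappa$, let $\cl(Y)$ be the set of ordinals $\leq\lambda$ definable in $\mathcal H$ from parameters in $Y\cup(\kappa+1)\cup\{\lambda\}$. Let $a(Y)$ be the set of regular cardinals in $Y$ above $\kappa$. By Proposition \ref{prop:pcf} and Fact \ref{fac:pcf}(1) we can fix a cofinal $F(Y)\subseteq\prod a(Y)$ of size $\leq\mu$. Let $\mathcal A$ be the least family which contains $\cl(\emptyset)$, and contains $\cl(Y\cup\ran f)$ whenever $Y\in\mathcal A$ and $f\in F(Y)$. It consists of at most $\mu$ sets of size $\kappa$.

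Given $Z\in[\lambda]^{\leq\kappa}$, let $Y_0=\cl(\emptyset)$ and $Z_0=\cl(Z)$. Having defined $Y_n\subseteq Z_n$, choose $f_n\in F(Y_n)$ with $f_n(\rho)\geq\sup(Z_n\cap\rho)$ for all $\rho\in a(Y_n)$, and put
\[
Y_{n+1}=\cl(Y_n\cup\ran f_n),\qquad Z_{n+1}=\cl(Z_n\cup Y_{n+1}).
\]
The sets $Y_\omega=\bigcup_nY_n$ and $Z_\omega=\bigcup_nZ_n$ are closed under $\cl$, and $Y_\omega\subseteq Z_\omega$. Each $Y_n$ is in $\mathcal A$, so it suffices to show that $Y_\omega=Z_\omega$.

Suppose that $\alpha\in Z_\omega\setminus Y_\omega$. Let $\beta$ be the least element of $Y_\omega$ above $\alpha$; it exists since $\lambda\in Y_\omega$. Then $Y_\omega\cap[\alpha,\beta)=\emptyset$, so $\beta$ is a limit ordinal. Let $\rho=\cf\beta\in Y_\omega$, and let $e:\rho\to\beta$ be the $<^*$-least increasing cofinal map. The least $\xi$ with $e(\xi)\geq\alpha$ belongs to $Z_\omega$. There is $\xi'\in Y_\omega$ with $\xi\leq\xi'<\rho$: take $\xi'=\xi$ if $\rho\leq\kappa$, and $\xi'=f_n(\rho)$ for a large $n$ otherwise. But then $e(\xi')\in Y_\omega\cap[\alpha,\beta)$, a contradiction.
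\end{proof}

\begin{thm}\label{thm:formula}
For all infinite $\kappa\leq\lambda$:
\begin{enumerate}
\item $\ded(\kappa,\lambda)=\ded\kappa+\lambda^{\aleph_0}+\cov(\lambda,\kappa^+,\kappa^+,\aleph_1)$,
\item $\lambda^\kappa=\ded(\kappa,\lambda)+2^\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The inequality $\geq$ follows from Proposition \ref{prop:cov}. Conversely, consider a tree on a subset of $\lambda$ and a covering family $\mathcal A$. There are at most $\lambda^{\aleph_0}$ many $\omega$-branches. If $\theta\leq\kappa$ is regular and uncountable, then each $\theta$-branch meets some $Y\in\mathcal A$ in a cofinal subset. This subset determines the branch, and it is a $\theta$-branch of the tree induced on $Y$. So there are at most $|\mathcal A|\cdot\ded\kappa$ many $\theta$-branches.

(2) This is classical cardinal arithmetic. We may assume that $\lambda^\kappa>\lambda+2^\kappa$, so $2^\kappa<\lambda$. Let $\sigma$ be least with $\sigma^\kappa\geq\lambda$. Then $\kappa<\sigma\leq\lambda$, $\sigma^\kappa=\lambda^\kappa>\sigma$, and $\rho^\kappa<\sigma$ for all $\rho<\sigma$. Hence $\theta=\cf\sigma\leq\kappa$ and $\sigma^\kappa=\sigma^\theta$, see \cite[Theorem 5.20]{Jech}. If $\langle\sigma_i:i<\theta\rangle$ are infinite cardinals increasing to $\sigma$, then the tree $\bigcup_{j<\theta}\prod_{i<j}\sigma_i$ has size $\sigma$ and has $\sigma^\theta$ many $\theta$-branches.
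\end{proof}

\begin{problem}
Can countable unions be avoided in Proposition \ref{prop:cov}? That is, does $\cf([\lambda]^{\leq\kappa},\subseteq)\leq\ded(\kappa,\lambda)$ hold in ZFC?
\end{problem}

\section{On partial types for dependent $T$}\label{sec:dependent}

We work in a monster model of $T$, and write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\neg\varphi$. A formula $\varphi(x,y)$ is \emph{dependent} if there is no sequence $\langle a_i:i<\omega\rangle$ such that $\{\varphi(x,a_i)^{s(i)}:i<\omega\}$ is consistent for all $s\in2^\omega$. The theory is dependent if all formulas are. The following facts can be found in \cite[II.\S4]{Sh90} and \cite{Sim}.

\begin{fact}\label{fac:nip}
Boolean combinations of dependent formulas are dependent. If $\varphi(x,y)$ is dependent, then:
\begin{enumerate}
\item $|S_\varphi(B)|\leq\ded\kappa$ whenever $|B|\leq\kappa$,
\item for finite $B$, $|S_\varphi(B)|$ is bounded by a polynomial in $|B|$,
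\item there is a finite bound on the number of times that the truth value of $\varphi(c,a_i)$ can change along an indiscernible sequence $\langle a_i\rangle$.
\end{enumerate}
\end{fact}

\begin{defn}
Let $\bar\varphi=\langle\varphi_l(x,y_l):l<r\rangle$ and $0<m<\omega$.
\begin{enumerate}
\item An \emph{$m$-grid} for $\bar\varphi$ is an array $\langle a_{l,i}:l<r,\,i<m\rangle$ such that for every $\eta\in m^r$ the set
\[
\Gamma_\eta=\{\varphi_l(x,a_{l,i}):l<r,\ i\leq\eta(l)\}\cup\{\neg\varphi_l(x,a_{l,i}):l<r,\ \eta(l)<i<m\}
\]
is consistent. It is \emph{strict} if $\varphi_l(x,a_{l,j})\vdash\varphi_l(x,a_{l,i})$ whenever $i<j$.
\item A set $X$ of complete types over $A$ \emph{fills} the grid if the $a_{l,i}$ are from $A$ and every $\Gamma_\eta$ is contained in a member of $X$.
\item A sequence $\langle\varphi_l(x,y_l):l<\omega\rangle$, with $x$ finite, is a \emph{(strict) multi-order} if each of its finite initial segments has a (strict) $m$-grid for every $m$.
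\end{enumerate}
\end{defn}

Having a multi-order is the property that separates $(\ded\kappa)^{\aleph_0}$ from $\ded\kappa$ in Fact \ref{fac:keisler}. We will use two finite combinatorial statements.

\begin{fact}\label{fac:finite}
\leavevmode
\begin{enumerate}
\item (Shelah, Hodges; see \cite[Lemma 6.7.9]{Hod}.) For every $m$ there is $d$ with the following property. Suppose that $R\subseteq2^d\times2^{<d}$ satisfies $R(s,s\rest k)\Leftrightarrow s(k)=1$ for all $s\in2^d$ and $k<d$. Then there are $s_j,t_i$ for $i,j<m$ with $R(s_j,t_i)\Leftrightarrow i\leq j$.
\item (Product Ramsey theorem.) For all $r,m,c$ there is $m'$ such that every coloring of $(m')^r$ in $c$ colors is constant on some product $\prod_{l<r}H_l$ with all $|H_l|=m$.
\end{enumerate}
\end{fact}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
Let $\Phi$ be a countable set of dependent formulas $\varphi(x,y)$, with $x$ a fixed finite tuple, closed under conjunction (with disjoint parameter variables). Let $P$ be a $(\kappa,\lambda)$-family whose members consist of instances of formulas from $\Phi$. Then:
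\begin{enumerate}
\item $|P|\leq\ded(\kappa,\lambda)^{\aleph_0}$,
\item if $|P|>\ded(\kappa,\lambda)$, then some sequence of formulas from $\Phi$ is a multi-order.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu=\ded(\kappa,\lambda)$, and let $P$ be over $A$, $|A|\leq\lambda$. By Proposition \ref{prop:cov} there is $\mathcal A\subseteq[A]^{\leq\kappa}$ of size $\leq\mu$, closed under finite unions, such that every subset of $A$ of size $\leq\kappa$ is covered by an increasing $\omega$-chain from $\mathcal A$. Write $\Phi$ as an increasing union of finite sets $\Delta_n$. By a \emph{piece} we mean a complete $\Delta_n$-type over a member of $\mathcal A$, for some $n$. By Fact \ref{fac:nip}(1) there are at most $\mu\cdot\ded\kappa=\mu$ pieces.

Extend each $\pi\in P$ to a type $p\in S_x(A)$, and let $X_0$ be the set of these extensions, so $|X_0|=|P|$. Choose also pieces $p_0\subseteq p_1\subseteq\dots\subseteq p$ whose union contains all finite conjunctions of members of $\pi$. Then:
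\begin{itemize}
\item[$\odot$] For distinct $p,q\in X_0$ there is $n$ such that some formula of $p_n$ is inconsistent with some formula of $q_n$.
\end{itemize}
In particular $p\mapsto\langle p_n:n<\omega\rangle$ is injective, which proves (1).

For (2), call $X\subseteq X_0$ \emph{big} if $|X|>\mu$, and assume that $X_0$ is big. We write $X\Vdash\psi(x)$ if $\psi(x)$ belongs to every member of $X$. Let $\varphi\in\Phi$. Two big sets are \emph{$\varphi$-separated} if for some $b$ from $A$ one of them forces $\varphi(x,b)$ in this sense and the other forces $\neg\varphi(x,b)$. A family of big sets is \emph{$\varphi$-linked} if no two of its members are $\varphi$-separated. It is \emph{$\varphi$-thin} if it is a union of at most $\lambda$ many $\varphi$-linked families. Note that $\varphi$-thin families are closed under subfamilies and under unions of size $\lambda$.

\begin{claim}\label{cla:notthin}
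If $X$ is big, then for some $\varphi\in\Phi$ the family $\mathcal B$ of big subsets of $X$ is not $\varphi$-thin.
\end{claim}

\noindent\emph{Proof.} Otherwise for each $\varphi\in\Phi$ there is $c_\varphi:\mathcal B\to\lambda$ which gives different values to $\varphi$-separated sets. For $p\in X$ let $X_{p,n}=\{q\in X:p_n\subseteq q\}$. There are at most $\mu$ sets of this form, so the union of those which are not big has size $\leq\mu$. Hence there are more than $\mu$ types $p\in X$ for which every $X_{p,n}$ is big. Since $\lambda^{\aleph_0}\leq\mu$, two such types $p\neq q$ satisfy $c_\varphi(X_{p,n})=c_\varphi(X_{q,n})$ for all $\varphi$ and $n$. By $\odot$ there are $n$ and an instance $\varphi(x,b)$, with $\varphi\in\Phi$, such that one of $p_n,q_n$ implies $\varphi(x,b)$ and the other implies its negation. So $X_{p,n}$ and $X_{q,n}$ are $\varphi$-separated, a contradiction.

\medskip

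A \emph{$\varphi$-tree of depth $d$} in a family $\mathcal C$ of big sets consists of tuples $b_t$ from $A$, for $t\in2^{<d}$, and sets $Y_s\in\mathcal C$, for $s\in2^d$, such that $Y_s\Vdash\varphi(x,b_{s\rest k})^{s(k)}$ for all $k<d$.

\begin{claim}\label{cla:tree}
If $\mathcal C$ is not $\varphi$-thin, then it has a $\varphi$-tree of every finite depth.
\end{claim}

\noindent\emph{Proof.} We use induction on $d$, for all $\mathcal C$ at once. For $d=0$ we only need $\mathcal C\neq\emptyset$. Let $\mathcal C_{b,e}=\{Y\in\mathcal C:Y\Vdash\varphi(x,b)^e\}$. Suppose that for every $b$ from $A$ there is $e(b)<2$ such that $\mathcal C_{b,e(b)}$ is $\varphi$-thin. The union of these families is $\varphi$-thin, and its complement in $\mathcal C$ is $\varphi$-linked, which is impossible. So for some $b$ neither $\mathcal C_{b,0}$ nor $\mathcal C_{b,1}$ is $\varphi$-thin. Both have trees of depth $d$, and placing $b$ at the root we get a tree of depth $d+1$.

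\medskip

For a big $X$, let $\mathcal G(X)$ be the set of finite sequences $\bar\psi$ from $\Phi$ such that for every $m$, $X$ fills some $m$-grid for $\bar\psi$. It contains the empty sequence.

\begin{claim}\label{cla:step}
If $X$ is big, then there are $\varphi\in\Phi$ and a big $Y\subseteq X$ such that $\langle\varphi\rangle\cat\bar\psi\in\mathcal G(X)$ for all $\bar\psi\in\mathcal G(Y)$.
\end{claim}

\noindent\emph{Proof.} Take $\varphi$ and $\mathcal B$ from Claim \ref{cla:notthin}, and let $\mathcal B_{\bar\psi}=\{Z\in\mathcal B:\bar\psi\in\mathcal G(Z)\}$. There are only countably many $\bar\psi$, so some $Y\in\mathcal B$ lies in no $\varphi$-thin $\mathcal B_{\bar\psi}$. We check that $Y$ works.

Fix $\bar\psi\in\mathcal G(Y)$, of length $r$, and fix $m$. Take $d$ for $m$ by Fact \ref{fac:finite}(1), and then $m'$ for $r$, $m$ and $2^{4^d}$ colors by Fact \ref{fac:finite}(2). The family $\mathcal B_{\bar\psi}$ is not $\varphi$-thin, each of its members fills an $m'$-grid for $\bar\psi$, and there are at most $\lambda$ such grids. So there is one grid $\langle a_{l,i}:l<r,\,i<m'\rangle$ such that the family of members of $\mathcal B$ filling it is not $\varphi$-thin. By Claim \ref{cla:tree} this family has a $\varphi$-tree $\langle b_t\rangle$, $\langle Y_s\rangle$ of depth $d$.

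For $s\in2^d$ and $\eta\in(m')^r$ choose $p_{s,\eta}\in Y_s$ containing $\Gamma_\eta$. Color $\eta$ by the relation
\[
R_\eta=\{(s,t)\in2^d\times2^{<d}:\varphi(x,b_t)\in p_{s,\eta}\}.
\]
There are sets $H_l$ of size $m$ such that $R_\eta$ has a constant value $R$ on $\prod_{l<r}H_l$. By the definition of a $\varphi$-tree, Fact \ref{fac:finite}(1) applies to $R$ and gives $s_j,t_i$. Now the row $\langle b_{t_i}:i<m\rangle$, followed by the rows $\langle a_{l,i}:i\in H_l\rangle$, is an $m$-grid for $\langle\varphi\rangle\cat\bar\psi$. It is filled by the types $p_{s_j,\eta}\in X$ with $j<m$ and $\eta\in\prod_{l<r}H_l$.

\medskip

Starting from $X_0$ and applying Claim \ref{cla:step} repeatedly, we get big sets $X_0\supseteq X_1\supseteq\dots$ and formulas $\varphi_l\in\Phi$ such that $\langle\varphi_l\rangle\cat\bar\psi\in\mathcal G(X_l)$ for all $\bar\psi\in\mathcal G(X_{l+1})$. Since the empty sequence is in $\mathcal G(X_r)$, it follows that $\langle\varphi_l:l<r\rangle\in\mathcal G(X_0)$ for every $r$.
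\end{proof}

For a single formula we obtain the following extension of Fact \ref{fac:nip}(1), valid in an arbitrary theory.

\begin{cor}\label{cor:local}
Let $\varphi(x,y)$ be dependent. A $(\kappa,\lambda)$-family whose members consist of instances of $\varphi$ and $\neg\varphi$ has size at most $\ded(\kappa,\lambda)$.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{prop:upper} gives a multi-order consisting of Boolean combinations of copies of $\varphi$. Then for every $r$ there is a constant $C_r$ such that, for all $m$, there are at least $m^r$ complete $\varphi$-types over some set of size $\leq C_rm$. For large $r$ this contradicts Fact \ref{fac:nip}(2).
\end{proof}

\subsection{Lower bounds}

\begin{rem}\label{rem:seq}
Suppose that a tree of size $\leq\lambda$ has $\nu$ many $\theta$-branches. Listing the nodes of each branch in increasing order, we get a set $B\subseteq{}^\theta\lambda$ of size $\nu$. The set $S(B)=\{\eta\rest(i+1):\eta\in B,\ i<\theta\}$ has size $\leq\lambda$, as each of its members is determined by its last entry.
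\end{rem}

\begin{lem}\label{lem:nonsimple}
If $T$ is not simple, then $f_T(\kappa,\lambda)\geq\ded(\kappa,\lambda)$.
\end{lem}

\begin{proof}
Let $\theta\leq\kappa$ and $B$ be as in Remark \ref{rem:seq}. Some formula $\varphi(x,y)$ has the tree property with $2$-inconsistency \cite[III.\S7]{Sh90}. By compactness there are $a_t$, $t\in S(B)$, such that each set $\{\varphi(x,a_{\eta\rest(i+1)}):i<\theta\}$ with $\eta\in B$ is consistent, while $\varphi(x,a_t)\wedge\varphi(x,a_{t'})$ is inconsistent if $t,t'$ differ exactly in their last entry. These sets form a $(\kappa,\lambda)$-family of size $|B|$.
\end{proof}

To produce inconsistent types with few formulas from a multi-order, we first make it strict. The argument is Shelah's proof that an unstable dependent theory has the strict order property, carried out in one row after another. Compare the invariants $\kappa_{\mathrm{ird}}$ and $\kappa_{\mathrm{srd}}$ of \cite[III.\S7]{Sh90}.

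\begin{lem}\label{lem:strict}
If $T$ is dependent and has a multi-order, then it has a strict multi-order.
\end{lem}

\begin{proof}
Let $\langle\varphi_l:l<\omega\rangle$ be a multi-order. By Ramsey's theorem and compactness there are mutually indiscernible sequences $\langle a_{l,i}:i\in\mathbb Q\rangle$, $l<\omega$, all of whose finite rectangular subarrays are grids for the corresponding formulas. We choose formulas $\chi_n(x)$, with parameters, by induction on $n$. Before step $n$ we have, for each $l<\omega$, an open interval $U_l\subseteq\mathbb Q$ and an irrational $z_l$ between its endpoints such that:
\begin{enumerate}
\item the sequences $\langle a_{l,i}:i\in U_l\rangle$ are mutually indiscernible over the parameters of $\chi_0,\dots,\chi_{n-1}$,
\item $\{\chi_l:l<n\}\cup\bigcup_{l<\omega}\Sigma_l$ is consistent, where $\Sigma_l$ says, for $i\in U_l$, that $\varphi_l(x,a_{l,i})$ holds exactly when $i<z_l$,
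\item $\chi_l(x)\wedge\varphi_l(x,a_{l,j})\vdash\varphi_l(x,a_{l,i})$ for $l<n$ and $i<j$ in $U_l$.
\end{enumerate}
At the start we take $U_l=\mathbb Q$ and any $z_l$.

At step $n$, let $\Pi=\{\chi_l:l<n\}\cup\bigcup_{l\neq n}\Sigma_l$. Call a finite binary word $w$ \emph{possible} if $\Pi\cup\{\varphi_n(x,a_{n,i_k})^{w(k)}:k<|w|\}$ is consistent for increasing indices $i_k\in U_n$. By (1) the choice of the indices does not matter. By (2) all words $1\dots10\dots0$ are possible, and by Fact \ref{fac:nip}(3) a long alternating word is not. Every word is reached from one of the form $1\dots10\dots0$ by repeatedly replacing an adjacent pair $10$ by $01$. Hence there are words $u,v$ such that $u10v$ is possible and $u01v$ is not.

Choose increasing indices for $u$ and $v$ in $U_n$, and an open interval $U\subseteq U_n$ lying above those for $u$ and below those for $v$. Let $\vartheta(x)$ be the conjunction of the instances of $\varphi_n$ and $\neg\varphi_n$ prescribed by $u$ and $v$. By compactness there is a finite conjunction $\gamma(x)$ from $\Pi$ such that
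\[
\gamma(x)\wedge\vartheta(x)\wedge\varphi_n(x,a_{n,j})\vdash\varphi_n(x,a_{n,i})
\]
for one pair $i<j$ in $U$, and hence by (1) for all such pairs. Put $\chi_n=\gamma\wedge\vartheta$.

As $u10v$ is possible, there is $c\models\Pi\cup\{\vartheta\}$ for which $\{i\in U:{}\models\varphi_n(c,a_{n,i})\}$ is neither empty nor all of $U$. By the displayed implication this set is an initial segment of $U$, so both it and its complement are infinite. Thus all words $u1\dots10\dots0v$ are possible. Replace $U_n$ by $U$, and $z_n$ by an irrational between the endpoints of $U$. For $l\neq n$, shrink $U_l$ around $z_l$ so that it misses the finitely many indices of the members of $\Sigma_l$ used in $\gamma$. Then (1)--(3) hold for $n+1$.

Write $\chi_l=\chi'_l(x,e_l)$ with $\chi'_l(x,y'_l)$ parameter-free, and let $\psi_l(x,y_ly'_l)=\varphi_l(x,y_l)\wedge\chi'_l(x,y'_l)$. By (1)--(3) before step $n$, the tuples $a_{l,i}e_l$ with $l<n$ and $i\in U_l$ provide strict $m$-grids for $\langle\psi_l:l<n\rangle$, for all $m$.
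\end{proof}

\begin{lem}\label{lem:power}
If $T$ has a strict multi-order, then $f_T(\kappa,\lambda)\geq\ded(\kappa,\lambda)^{\aleph_0}$.
\end{lem}

\begin{proof}
Let $\langle\psi_l:l<\omega\rangle$ be a strict multi-order. For each $l$ take a regular $\theta_l\leq\kappa$ and $B_l\subseteq{}^{\theta_l}\lambda$ as in Remark \ref{rem:seq}. For $t\in S(B_l)$ let $t^-=t\cat\langle-1\rangle$ and $t^+=t\cat\langle\lambda\rangle$, and let $I_l$ be the set of all these sequences, ordered lexicographically. The intervals $[t^-,t^+]$ are nested for comparable $t$ and disjoint for incomparable $t$.

By compactness there are $a_{l,i}$, for $l<\omega$ and $i\in I_l$, all of whose finite rectangular subarrays are strict grids. For $\bar\eta\in\prod_lB_l$ let
\[
\pi_{\bar\eta}=\left\{\psi_l(x,a_{l,t^-})\wedge\neg\psi_l(x,a_{l,t^+}) : l<\omega,\ t\in S(B_l),\ t\subseteq\eta_l\right\}.
\]
Each $\pi_{\bar\eta}$ has size $\leq\kappa$, and it is consistent because the intervals used in each row are nested. If $\eta_l\neq\eta'_l$, then $\pi_{\bar\eta}$ and $\pi_{\bar\eta'}$ use two disjoint intervals in row $l$, so they are inconsistent by strictness. Thus $f_T(\kappa,\lambda)\geq\prod_l|B_l|$.

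Let $\mu=\ded(\kappa,\lambda)$. If the supremum defining $\mu$ is attained, or if $\cf\mu=\aleph_0$, we can take the $|B_l|$ infinite and non-decreasing with supremum $\mu$, and then their product is $\mu^{\aleph_0}$. Otherwise $\mu$ is a limit cardinal of uncountable cofinality, so $\mu^{\aleph_0}=\sup_{\nu<\mu}\nu^{\aleph_0}$, and constant sequences $\langle B_l\rangle$ suffice.
\end{proof}

\begin{thm}\label{thm:nip}
Let $T$ be countable, dependent and unstable. If $T$ has a multi-order, then $f_T(\kappa,\lambda)=\ded(\kappa,\lambda)^{\aleph_0}$ for all $\kappa\leq\lambda$. Otherwise $f_T(\kappa,\lambda)=\ded(\kappa,\lambda)$ for all $\kappa\leq\lambda$.
\end{thm}

\begin{proof}
For the upper bounds apply Proposition \ref{prop:upper}, for each finite tuple $x$, to the set of all formulas. An unstable dependent theory has the strict order property and so is not simple. Hence the lower bounds are given by Lemmas \ref{lem:nonsimple}, \ref{lem:strict} and \ref{lem:power}.
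\end{proof}

\section{The eight functions}\label{sec:list}

In this section $T$ is countable. The next two lemmas are known, see \cite{Sh80}, \cite[III.\S7]{Sh90} and \cite{Cas}.

\begin{lem}\label{lem:simple}
If $T$ is simple, then $f_T(\kappa,\lambda)\leq\lambda^{\aleph_0}+2^\kappa$. If $T$ is supersimple, then $f_T(\kappa,\lambda)\leq\lambda+2^\kappa$.
\end{lem}

\begin{proof}
Suppose that a $(\kappa,\lambda)$-family over $A$ exceeds the bound. By local character, each of its members does not divide over some countable (respectively, finite) subset of $A$. So there are $(2^\kappa)^+$ members with the same subset $A_0$, of the form $\pi(x,b_i)$ for a single $\pi(x,y)$ with $|y|\leq\kappa$, and with all $b_i$ of the same type over $A_0$. Color a pair $i<j$ by a finite conjunction $\varphi$ from $\pi$ such that $\varphi(x,b_i)\wedge\varphi(x,b_j)$ is inconsistent. The Erd\H{o}s--Rado theorem gives an infinite homogeneous set. It shows that some $\pi(x,b_i)$ divides over $A_0$, a contradiction.
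\end{proof}

\begin{lem}\label{lem:easy}
We always have $f_T(\kappa,\lambda)\geq\lambda$. Moreover:
\begin{enumerate}
\item if $T$ is not $\omega$-stable, then $f_T(\kappa,\lambda)\geq2^{\aleph_0}$,
\item if $T$ is not dependent, then $f_T(\kappa,\lambda)\geq2^\kappa$,
\item if $T$ is not supersimple, then $f_T(\kappa,\lambda)\geq\lambda^{\aleph_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The formulas $x=a$ give the first bound. For (1) use a countable set carrying $2^{\aleph_0}$ types. For (2) use the $\varphi$-types over an independent sequence of length $\kappa$.

(3) Call a formula $\vartheta(x,b)$ \emph{rich} if there are numbers $k_n$ and formulas $\varphi_t=\varphi_{|t|}(x,a_t)$, for non-empty $t\in\omega^{<\omega}$, with two properties. The formulas along any branch are jointly consistent with $\vartheta$, and $\{\varphi_{t\cat\langle i\rangle}:i<\omega\}$ is $k_{|t|}$-inconsistent for every $t\in\omega^{<\omega}$. An infinite dividing chain shows that $x=x$ is rich for some finite tuple $x$.

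Let $\vartheta(x,b)$ be rich. We may assume that the subtrees above the nodes $\langle i\rangle$ form a sequence indiscernible over $b$. For $s\in\omega^{<\omega}$ let $\gamma_{i,s}=\bigwedge_{t\subseteq s}\varphi_{\langle i\rangle\cat t}$. Let $r$ be the largest number such that $\vartheta\wedge\bigwedge_{i<r}\gamma_{i,s}$ is consistent for all $s$, so $1\leq r<k_0$. Fix $s$ for which $\vartheta\wedge\bigwedge_{i\leq r}\gamma_{i,s}$ is inconsistent. Then the formulas $\vartheta_j=\vartheta\wedge\bigwedge_{i<r}\gamma_{rj+i,s}$ are pairwise inconsistent, and their parameters are indiscernible over $b$. Each $\vartheta_j$ is rich, as witnessed by the formulas $\bigwedge_{i<r}\varphi_{\langle rj+i\rangle\cat s\cat t}$ for non-empty $t$. Stretching the sequence, we find $\lambda$ pairwise inconsistent rich formulas implying $\vartheta$. Repeating this $\omega$ times gives $\lambda^{\aleph_0}$ pairwise inconsistent countable types over a set of size $\lambda$.
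\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be a complete countable theory with infinite models. For all infinite $\kappa\leq\lambda$, the value of $f_T(\kappa,\lambda)$ is:
\begin{enumerate}
\item $\lambda$, if $T$ is $\omega$-stable,
\item $\lambda+2^{\aleph_0}$, if $T$ is superstable and not $\omega$-stable,
\item $\lambda^{\aleph_0}$, if $T$ is stable and not superstable,
\item $\lambda+2^\kappa$, if $T$ is supersimple and unstable,
\item $\lambda^{\aleph_0}+2^\kappa$, if $T$ is simple, unstable and not supersimple,
\item $\ded(\kappa,\lambda)$, if $T$ is dependent, unstable and has no multi-order,
\item $\ded(\kappa,\lambda)^{\aleph_0}$, if $T$ is dependent and has a multi-order,
\item $\lambda^\kappa$, if $T$ is neither simple nor dependent.
\end{enumerate}
In particular, only finitely many functions arise as $f_T$ for countable $T$.
\end{thm}

\begin{proof}
A theory is stable exactly when it is simple and dependent, and a theory with a multi-order is unstable. So every $T$ falls under exactly one case.

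In (1)--(3) the upper bounds are the usual bounds on the number of complete types over a set of size $\lambda$. In (4) and (5) they come from Lemma \ref{lem:simple}. The lower bounds in (1)--(5) come from Lemma \ref{lem:easy}, since a stable supersimple theory is superstable. Cases (6) and (7) are Theorem \ref{thm:nip}. In (8), there are at most $\lambda^\kappa$ partial types of size $\leq\kappa$ over a set of size $\lambda$. This bound is reached by Lemma \ref{lem:nonsimple}, Lemma \ref{lem:easy}(2) and Theorem \ref{thm:formula}(2).
\end{proof}

\begin{example}
Every case occurs. For (1)--(4) take, respectively, an infinite set, countably many independent unary predicates, a descending $\omega$-chain of equivalence relations with infinite splitting, and the random graph. The disjoint union of the last two gives (5). The theory of $(\mathbb Q,<)$ gives (6), since it has only $O(m^n)$ types in $n$ variables over $m$ points. The generic structure with countably many linear orders gives (7). The disjoint union of $(\mathbb Q,<)$ and the random graph gives (8).
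\end{example}

\begin{rem}
The list cannot be shortened in ZFC. Each of the first five functions differs from all the others at one of the pairs $(\aleph_0,\aleph_0)$, $(\aleph_0,\beth_\omega)$, $(2^{\aleph_0},2^{\aleph_0})$ and $(\aleph_1,\beth_{\omega_1})$. The last three coincide under GCH. However, on the diagonal they are $\ded\kappa$, $(\ded\kappa)^{\aleph_0}$ and $2^\kappa$. The first two of these consistently differ at $\aleph_\omega$ \cite[Section 6]{CKS}. The last two differ at $\aleph_1$ in Mitchell's model of $\ded\aleph_1=2^{\aleph_0}<2^{\aleph_1}$ \cite{Mit}.
\end{rem}

\end{document}
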